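\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\tw}{\widetilde\omega}

\begin{document}

\title[Dimension-Free Darboux-Jouanolou Integrability]
{Dimension-Free Darboux-Jouanolou Integrability of Differential Forms over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37F75, 13N15}
\keywords{Invariant Hypersurfaces, First Integrals, Positive Characteristic, Cartier Operator}

\begin{abstract}
We show that a polynomial $r$-form of degree $d$ with $\binom{d+r}{r+1}+r+1$ invariant hypersurfaces has a rational first integral, over any field and in any number of variables. This number is optimal for $d\leq 3$. In characteristic $p>0$ we also obtain a sharp bound, linear in $d$, for the total degree of the invariant hypersurfaces of a form without first integral, and we disprove a previously stated criterion. We also treat integrating factors.
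\end{abstract}

\maketitle

\section{Introduction}

G. Darboux (1878) discovered in \cite{Darboux} that a planar polynomial differential equation can be integrated once enough of its algebraic solutions are known. J.-P. Jouanolou (1979) made the first integral rational in \cite{Jouanolou}. In characteristic $0$, his criterion asks for $\binom{d-1+n}{n}\binom n2+2$ invariant hypersurfaces for a $1$-form of degree $d$ on $K^n$. For a vector field the corresponding number is $\binom{d-1+n}{n}+n$; see \cite{LZ} for an elementary proof, and \cite{Cheze} for a version with Newton polytopes.

E. Ghys (2000) carried the method to compact complex manifolds in \cite{Ghys}. M. Corr\^ea, L. G. Maza and M. G. Soares (2011) treated polynomial $r$-forms in characteristic $0$ in \cite{CMS}, where the number required is
\begin{equation}\label{E:old}
\binom{d-1+n}{n}\binom{n}{r+1}+r+1 .
\end{equation}

In characteristic $p>0$, M. Kim (1997) in \cite{Kim} and M. Brunella and M. Nicolau (1999) in \cite{BN} proved finiteness theorems for Pfaff equations. J. V. Pereira studied in \cite{Pereira} the dependency locus of $X,X^p,\dots,X^{p^{n-1}}$ for a vector field $X$. P. Bonnet bounded in \cite{Bonnet} the group of algebraic solutions of a family of derivations, modulo first integrals. His estimate involves the degrees of generators of the smallest $p$-closed foliation containing the family.

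E. A. Santos and S. Rodrigues considered arbitrary fields in \cite{SR1} ($r=1$) and \cite{SR2} ($r\geq 1$). Theorem A of \cite{SR2} states that $N_K(n,d-1,r+1)+r+1$ invariant hypersurfaces give a rational first integral. This number equals \eqref{E:old} in characteristic $0$, and it is at most $\binom n{r+1}p^n+r+1$ in characteristic $p$. We shall see that the statement is false for every $p>0$ and all $1\leq r<n$ (Corollary \ref{C:false}).

The purpose of this paper is to give a criterion that holds in every characteristic and does not involve $n$. Put
$$
N(d,r)=\binom{d+r}{r+1}.
$$
A \emph{monomial} in $F_1,\dots,F_m$ is a product $F_1^{\delta_1}\cdots F_m^{\delta_m}$ with $\delta_i\in\mathbb Z$.

\begin{THM}[Theorems \ref{T:main} and \ref{T:sharp1}]\label{I:1}
Let $\omega$ be a polynomial $r$-form of degree $d$ on $K^n$, where $K$ is any field. If $F_1,\dots,F_m$ are distinct invariant hypersurfaces and $m\geq N(d,r)+r+1$, then some monomial in $F_1,\dots,F_m$ is a rational first integral of $\omega$.

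For $d\leq 3$, in every characteristic and for all $1\leq r<n$, there are forms with $N(d,r)+r$ invariant hyperplanes and no rational first integral.
\end{THM}

This is smaller than \eqref{E:old} whenever $n>r+1$. For a cubic $1$-form in ten variables, \eqref{E:old} is $2972$, whereas Theorem \ref{I:1} gives the optimal number $8$. For $n=r+1$ we obtain Jouanolou's number for vector fields, now in all characteristics. We do not claim optimality for $d\geq4$, but for $d=p$ the number needed for a monomial first integral is at least $N(d,r)+1$ (Example \ref{X:RM}).

In positive characteristic, far fewer hypersurfaces suffice for large $d$ if the first integral need not be a monomial. Put
$$
B(p,d,r)=(1+p+\dots+p^r)(d-1)+r+1 .
$$

\begin{THM}[Theorems \ref{T:linear} and \ref{T:sharp2}]\label{I:2}
Let $K$ have characteristic $p>0$, and let $\omega$ be a polynomial $r$-form of degree $d$ on $K^n$ without rational first integral. Then the sum of the degrees of all invariant hypersurfaces of $\omega$ is at most $B(p,d,r)$. For all $1\leq r<n$ and $d\geq r(p-1)$, equality holds for some $K$ and $\omega$.
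\end{THM}

Thus, for fixed $p$ and $r$, the largest possible number of invariant hypersurfaces has order exactly $d$ (Corollary \ref{C:order}). For vector fields the inequality follows directly from the determinant of \cite{Pereira}, and for codimension one foliations the corresponding divisor is studied in \cite{Mendson, MP}. The new points are the bound for arbitrary $r$-forms, which need not be integrable or decomposable, and its sharpness for every $r$.

Our last result replaces Theorem B of \cite{SR2}.

\begin{THM}[Theorem \ref{T:factor}]\label{I:3}
Let $\omega$ be a polynomial $r$-form of degree $d$ on $K^n$, where $K$ is any field. If $\omega$ has $N(d,r)+r$ distinct invariant hypersurfaces, then some monomial in them is a first integral or an integrating factor of $\omega$.
\end{THM}

To prove Theorems \ref{I:1} and \ref{I:3} we restrict $\omega$ to a generic affine subspace of dimension $r+1$. An arbitrary first integral of the restriction need not extend, but a monomial one does. Monomial first integrals are produced by an inequality of Ax-Schanuel type for logarithmic forms (Proposition \ref{P:Ax}). In characteristic $0$ it is a form of the results of J. Ax \cite{Ax} and M. Rosenlicht \cite{Rosenlicht}. We prove it in characteristic $p$ with the Cartier operator, which was already applied to Pfaff equations in \cite{Kim}. Ax-Schanuel statements of a different kind in characteristic $p$, concerning formal homomorphisms, are due to P. Kowalski \cite{Kowalski}.

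\section{Differential Forms and Generic Sections}

Throughout, $K$ is a field of characteristic $p\geq0$ with prime field $\F$, and $z=(z_1,\dots,z_n)$. We fix $1\leq r<n$ and $d\geq1$. The letter $\omega$ denotes a nonzero $r$-form whose coefficients are polynomials in $K[z]$ of degree at most $d$. Our definitions agree with those of \cite{SR2}.

\begin{definition}
An \emph{invariant hypersurface} of $\omega$ is an irreducible polynomial $F\in K[z]$, taken up to a constant factor, such that $dF\neq0$ and
$$
\omega\wedge dF=F\,\Theta_F
$$
for a polynomial $(r+1)$-form $\Theta_F$. The \emph{cofactor} $\Theta_F$ has degree at most $d-1$. A function $f\in K(z)^*$ is a \emph{rational first integral} if $df\neq0$ and $\omega\wedge df=0$. It is an \emph{integrating factor} if $d(f\omega)=0$.
\end{definition}

Let $\mathcal E^*(\omega)$ be the $K(z)$-space of rational $1$-forms $\eta$ with $\omega\wedge\eta=0$. If $\eta_1,\dots,\eta_s\in\mathcal E^*(\omega)$ are independent, then expanding $\omega$ in a basis that contains them shows that $\eta_1\wedge\dots\wedge\eta_s$ divides $\omega$. Hence
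\begin{equation}\label{E:tangent}
\dim\mathcal E^*(\omega)\leq r .
\end{equation}
When $n=r+1$ equality holds, because $\mathcal E^*(\omega)$ is then the kernel of a nonzero linear form.

\begin{lemma}[Jouanolou \cite{Jouanolou}]\label{L:J}
If $F_1,\dots,F_m$ are distinct irreducible polynomials with $dF_i\neq0$, then the forms $dF_i/F_i$ are linearly independent over $K$.
\end{lemma}
\begin{proof}
Multiplying a relation $\sum\lambda_i\,dF_i/F_i=0$ by $F_1\cdots F_m$, we see that $F_i$ divides $\lambda_i\,dF_i$. Comparing degrees gives $\lambda_i=0$.
\end{proof}

\begin{definition}
Let $a=(a_i)$ and $b=(b_{ij})$, with $1\leq i\leq n$ and $1\leq j\leq r+1$, be indeterminates, and let $k$ be an algebraic closure of $K(a,b)$. The \emph{generic section} is the affine map
$$
\varphi:k^{r+1}\longrightarrow k^n,\qquad \varphi(u)=a+bu .
$$
\end{definition}

\begin{lemma}\label{L:section}
For $0\leq q\leq r+1$, the pull-back $\varphi^*$ is defined and injective on rational $q$-forms over $K$. It does not increase the degree of polynomial forms. If $p=0$ and $F\in K[z]$ is squarefree, then $\varphi^*F$ is squarefree in $k[u]$.
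\end{lemma}
\begin{proof}
Let $\tau=\sum_I\tau_I\,dz_I$ be a polynomial $q$-form. The coefficient of $du_1\wedge\dots\wedge du_q$ in $\varphi^*\tau$, at $u=0$, is $\sum_I\tau_I(a)\,b_I$. Here $b_I$ is the minor of $b$ with rows $I$ and columns $1,\dots,q$. These minors are linearly independent over $K(a)$, so $\varphi^*\tau\neq0$ if $\tau\neq0$. The case $q=0$ allows us to clear denominators. The assertion on degrees is clear.

The substitution $a\mapsto a+bu$ is an automorphism of $K[a,b,u]$, so $F(a+bu)$ is squarefree in this ring. It stays squarefree in $K(a,b)[u]$ by Gauss's lemma, and in $k[u]$ because $p=0$.
\end{proof}

\begin{example}
The contact form $dz_3+z_1dz_2-z_2dz_1$ has no first integral. Its restriction to a generic plane defines a pencil of lines, which does have one. So it would not be enough to apply the usual criterion to $\varphi^*\omega$.
\end{example}

\section{Logarithmic 1-forms and the Cartier Operator}

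In this section $k$ is an algebraically closed field of characteristic $p\geq0$, $L$ is a finitely generated field extension of $k$, and $\Omega=\Omega^1_{L/k}$. Fix $f_1,\dots,f_m\in L^*$ and consider the $k$-linear map
$$
\theta:k^m\longrightarrow\Omega,\qquad \theta(\lambda)=\sum_{i=1}^m\lambda_i\frac{df_i}{f_i}.
$$
Its values are closed forms.

\begin{definition}
The \emph{rank} of a subspace $U\subset k^m$ is $\rho(U)=\dim_L L\theta(U)$. A subspace of $k^m$ is \emph{rational} if it is spanned by vectors of $\F^m$.
\end{definition}

Suppose that $p>0$. Then the kernel of $d$ on $L$ is $L^p$. The \emph{Cartier operator} \cite{Cartier} is an additive map $C$ from closed $1$-forms to $\Omega$ which satisfies
$$
C(g^p\alpha)=g\,C(\alpha),\qquad C\Big(\frac{df}f\Big)=\frac{df}f .
$$
If $\sigma:k^m\to k^m$ takes the $p$-th root of each coordinate, it follows that
\begin{equation}\label{E:cartier}
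C(\theta(\lambda))=\theta(\sigma\lambda).
\end{equation}
The map $\sigma$ sends subspaces to subspaces of the same dimension. A subspace $V$ is rational if and only if $\sigma V=V$, as one sees on its reduced echelon basis.

\begin{lemma}\label{L:kernel}
The subspace $\ker\theta$ is rational.
\end{lemma}
\begin{proof}
For $p>0$ this follows from \eqref{E:cartier}. For $p=0$ we recall the argument of \cite{Ax, Rosenlicht}. Write $\lambda\in\ker\theta$ as $\sum_j c_j\delta^{(j)}$, with $\delta^{(j)}\in\mathbb Z^m$ and with $c_j\in k$ linearly independent over $\mathbb Q$. Let $g_j$ be the monomial in $f_1,\dots,f_m$ with exponents $\delta^{(j)}$, so that $\sum c_j\,dg_j/g_j=0$. Taking residues along a prime divisor $D$ of a normal projective model of $L$ gives $\sum c_j\operatorname{ord}_D(g_j)=0$. Hence no $g_j$ has a zero or a pole. So $g_j\in k$ and $\delta^{(j)}\in\ker\theta$.
\end{proof}

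\begin{lemma}\label{L:fibre}
Let $h\in L$ satisfy $dh\neq0$. Inside an algebraic closure of $L$, let $k'$ be the algebraic closure of $k(h)$, and let $L'=Lk'$. Then $\operatorname{trdeg}L'/k'=\operatorname{trdeg}L/k-1$, and the natural map
$$
L'\otimes_L(\Omega/L\,dh)\longrightarrow\Omega^1_{L'/k'}
$$
is an isomorphism.
\end{lemma}
\begin{proof}
Complete $dh$ to a basis $dh,dx_2,\dots,dx_l$ of $\Omega$. Since $k$ is perfect, $h,x_2,\dots,x_l$ is a separating transcendence basis of $L/k$. Then $x_2,\dots,x_l$ is a separating transcendence basis of $L'/k'$. So $dx_2,\dots,dx_l$ is a basis of both sides.
\end{proof}

In the situation of this lemma, $\theta'$ and $\rho'$ will denote the map and the rank attached to $f_1,\dots,f_m$ and to $L'/k'$.

\begin{prop}\label{P:Ax}
For every subspace $U\subset k^m$ there is a rational subspace $V\subset k^m$ such that
\begin{equation}\label{E:Ax}
\rho(V)+\dim_k\frac{U+V}{V}\leq\rho(U).
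\end{equation}
\end{prop}
\begin{proof}
We use induction on the transcendence degree of $L/k$.

If $p>0$, then for rational $V$ the left side of \eqref{E:Ax} is unchanged when $U$ is replaced by $\sigma^eU$. We may therefore replace $U$ by a space of least rank among the $\sigma^eU$, $e\geq0$, and assume that
\begin{equation}\label{E:min}
\rho(\sigma^eU)\geq\rho(U)\qquad\text{for all }e\geq0 .
\end{equation}

In any characteristic, put $s=\rho(U)$. Choose a basis of $U$ whose images $\alpha_1,\dots,\alpha_t$ under $\theta$ are such that $\alpha_1,\dots,\alpha_s$ are independent over $L$. Then
\begin{equation}\label{E:rel}
\alpha_i=\sum_{j=1}^s h_{ij}\alpha_j\qquad(s<i\leq t),\qquad h_{ij}\in L .
\end{equation}

\emph{Case 1. All the $h_{ij}$ belong to $k$.} Then $\dim_k\theta(U)=s$. The space $V=\ker\theta$ is rational by Lemma \ref{L:kernel}, and it satisfies \eqref{E:Ax}. This case includes transcendence degree $0$.

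\emph{Case 2. Some $h_{ij}$ does not belong to $k$.} We first arrange that some $dh_{ij}$ is nonzero. This is automatic if $p=0$, so let $p>0$. An element of $L\setminus k$ has nonzero order along some divisor, so it is a $p^e$-th power for only finitely many $e$. Take the largest $e\geq0$ such that $h_{ij}=g_{ij}^{p^e}$, with $g_{ij}\in L$, for all $i,j$. Applying $C$ to \eqref{E:rel} $e$ times gives
$$
C^e\alpha_i=\sum_{j=1}^s g_{ij}\,C^e\alpha_j .
$$
By \eqref{E:cartier}, the forms $C^e\alpha_i$ are the images of a basis of $\sigma^eU$. Hence $\rho(\sigma^eU)\leq s$. By \eqref{E:min} this is an equality, so $C^e\alpha_1,\dots,C^e\alpha_s$ are independent over $L$. Some $g_{ij}$ is not a $p$-th power, so $dg_{ij}\neq0$. Replacing $U$ by $\sigma^eU$ achieves what we wanted.

Now let $h=h_{ij}$ satisfy $dh\neq0$. Since the forms in \eqref{E:rel} are closed, $\sum_l dh_{il}\wedge\alpha_l=0$. Multiplying by all the $\alpha_l$ with $l\leq s$ and $l\neq j$, we obtain $dh\wedge\alpha_1\wedge\dots\wedge\alpha_s=0$. Thus $dh\in L\theta(U)$.

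Apply Lemma \ref{L:fibre} to $h$. The space $U'=U\otimes_kk'$ has $\rho'(U')=s-1$. By induction there is a rational subspace $V\subset k^m$ such that $V'=V\otimes_kk'$ satisfies
$$
\rho'(V')+\dim_{k'}\frac{U'+V'}{V'}\leq s-1 .
$$
The second term equals $\dim_k(U+V)/V$, and $\rho(V)\leq\rho'(V')+1$ by Lemma \ref{L:fibre}. This proves \eqref{E:Ax}.
\end{proof}

\begin{cor}\label{C:Ax}
Let $E\subset\Omega$ be an $L$-subspace, and put $U=\theta^{-1}(E)$. Suppose that $U\cap\F^m=0$. Then:
\begin{itemize}
\item[(i)] $\dim_kU=\rho(U)\leq\dim_LE$;
\item[(ii)] if $\dim_kU=\dim_LE$, then $E$ contains no nonzero exact form.
\end{itemize}
\end{cor}
\begin{proof}
(i) Take $V$ as in Proposition \ref{P:Ax}. Then
$$
\rho(U+V)\leq\rho(V)+\dim_k\frac{U+V}V\leq\rho(U).
$$
Hence $\theta(V)\subset L\theta(U)\subset E$, that is, $V\subset U$. Since $V$ is rational, $V=0$. Now \eqref{E:Ax} gives $\dim_kU\leq\rho(U)$, and the opposite inequality is trivial.

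(ii) Suppose that $0\neq dh\in E$. Use Lemma \ref{L:fibre}, and put $E'=L'\otimes_L(E/L\,dh)$. The space $\theta'^{-1}(E')$ contains $U\otimes_kk'$, and its intersection with $\F^m$ is $U\cap\F^m=0$. Applying (i) over $k'$ gives $\dim_kU\leq\dim_LE-1$.
\end{proof}

\section{Darboux-Jouanolou Criterion}\label{S:crit}

\begin{thm}\label{T:main}
Let $F_1,\dots,F_m$ be distinct invariant hypersurfaces of $\omega$. If $m\geq N(d,r)+r+1$, then some monomial in $F_1,\dots,F_m$ is a rational first integral of $\omega$.
\end{thm}
\begin{proof}
Let $\varphi$ be the generic section, and put
$$
L=k(u),\qquad \tw=\varphi^*\omega,\qquad f_i=\varphi^*F_i,\qquad E=\mathcal E^*(\tw)\subset\Omega^1_{L/k}.
$$
By Lemma \ref{L:section}, $\tw$ is a nonzero $r$-form in $r+1$ variables. Hence $\dim_LE=r$.

Let $\mathcal P$ be the $k$-space of forms $G\,du_1\wedge\dots\wedge du_{r+1}$, where $G$ is a polynomial of degree at most $d-1$. Its dimension is $N(d,r)$. The space $U=\theta^{-1}(E)$ is the kernel of the linear map
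$$
k^m\longrightarrow\mathcal P,\qquad \lambda\longmapsto\tw\wedge\theta(\lambda)=\sum_{i=1}^m\lambda_i\,\varphi^*\Theta_{F_i}.
$$
Therefore
\begin{equation}\label{E:dimU}
\dim_kU\geq m-N(d,r).
\end{equation}
By hypothesis this exceeds $r$. So Corollary \ref{C:Ax}(i) shows that $U\cap\F^m\neq0$.

It remains to see that a nonzero vector of $U\cap\F^m$ gives a monomial first integral. Clearing denominators if $p=0$, and lifting if $p>0$, we represent the vector by $\delta\in\mathbb Z^m$. Put $f=F_1^{\delta_1}\cdots F_m^{\delta_m}\in K(z)$. Then $df\neq0$ by Lemma \ref{L:J}. Moreover
$$
\varphi^*\Big(\omega\wedge\frac{df}f\Big)=\tw\wedge\theta(\delta)=0 .
$$
Since $\varphi^*$ is injective on $(r+1)$-forms, $\omega\wedge df=0$.
\end{proof}

A polynomial vector field $X$ on $K^n$ corresponds to the $(n-1)$-form $i_X(dz_1\wedge\dots\wedge dz_n)$, which has the same invariant hypersurfaces and first integrals. This gives the following case of the theorem.

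\begin{cor}
Over any field, a polynomial vector field of degree $d$ on $K^n$, $n\geq2$, with $\binom{d-1+n}{n}+n$ distinct invariant hypersurfaces has a first integral which is a monomial in them.
\end{cor}

\begin{example}\label{X:RM}
Let $K=\F_p$, $n=r+1$ and $X=\sum(z_i^p-z_i)\,\partial/\partial z_i$, so that $d=p$. Every nonconstant affine function $\ell$ satisfies $X(\ell)=(\ell^{p-1}-1)\ell$. We claim that the polynomials $\ell^{p-1}-1$ span all polynomials of degree at most $p-1$, a fact familiar from the theory of Reed-Muller codes.

Since $\sum_{c\in\F_p}((\ell+c)^{p-1}-1)=-1$, their span contains $\ell^{p-1}$ for every affine function $\ell$. Let $\psi$ be a linear functional vanishing on the span. Then $\psi(\ell^{p-1})$ is a form of degree $p-1$ in the coefficients of $\ell$ which vanishes on $\F_p^{n+1}$, so it is zero. The multinomial coefficients of order $p-1$ are nonzero in $\F_p$, and therefore $\psi=0$.

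Thus there are $N(p,r)$ invariant hyperplanes with linearly independent cofactors, and no monomial in them is a first integral. For $d=p$, the number in Theorem \ref{T:main} can therefore be lowered by at most $r$.
\end{example}

\section{A Linear Criterion in Positive Characteristic}

In this section $p>0$. We use the following theorem of Jacobson \cite[Chapter IV, \S8]{Jacobson}. Let $D$ be a $K(z)$-space of $K$-derivations of $K(z)$ which is closed under brackets and $p$-th powers. Then its field of constants $M$ satisfies $[K(z):M]=p^{\dim D}$. If $\dim D<n$, then $M$ is larger than $K(z_1^p,\dots,z_n^p)=\ker d$, so $D$ annihilates a function $f$ with $df\neq0$.

It suffices to check the two closure conditions on a spanning set of $D$. For brackets this is the Leibniz rule. For $p$-th powers it follows from Hochschild's formula $(gY)^p=g^pY^p+(gY)^{p-1}(g)\,Y$, together with Jacobson's formula, which expresses $(Y+Z)^p-Y^p-Z^p$ by iterated brackets.

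\begin{definition}
A polynomial vector field $Y$ has \emph{weight at most $w$} if its coefficients have degree at most $w+1$. It is \emph{tangent} if $F$ divides $Y(F)$ for every invariant hypersurface $F$ of $\omega$.
\end{definition}

Brackets and $p$-th powers of tangent fields are tangent. A field of weight at most $w$ raises degrees by at most $w$. So if $Y$ and $Z$ have weight at most $w$, then $[Y,Z]$ and $Y^p$ have weight at most $2w$ and $pw$ respectively.

Define vector fields $X_I$, for $|I|=r+1$, by the identity
$$
\omega\wedge df=\sum_IX_I(f)\,dz_I .
$$
They are tangent and have weight at most $d-1$. They span the annihilator of $\mathcal E^*(\omega)$, which has dimension $n-s$, where $s=\dim\mathcal E^*(\omega)$. By \eqref{E:tangent}, $s\leq r$.

\begin{lemma}\label{L:span}
If $\omega$ has no rational first integral, then there are tangent fields $Y_1,\dots,Y_s$, with $Y_j$ of weight at most $p^j(d-1)$, which together with the $X_I$ span all rational vector fields.
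\end{lemma}
\begin{proof}
Let $0\leq j<s$. Suppose that $Y_1,\dots,Y_j$ have been chosen so that, together with the $X_I$, they span a space $D_j$ of dimension $n-s+j<n$. If $D_j$ were closed under brackets and $p$-th powers, Jacobson's theorem would give $f$ with $df\neq0$ and $X_I(f)=0$ for all $I$. This would be a first integral.

Hence a bracket of two of the generators, or the $p$-th power of one of them, lies outside $D_j$. Call it $Y_{j+1}$. It is tangent, and its weight is at most $p^{j+1}(d-1)$ because $p\geq2$.
\end{proof}

\begin{thm}\label{T:linear}
If $\omega$ has no rational first integral, then there is a nonzero polynomial of degree at most $B(p,d,r)$ which is divisible by every invariant hypersurface. In particular, $B(p,d,r)+1$ distinct invariant hypersurfaces force a rational first integral.
\end{thm}
\begin{proof}
Since $\omega\neq0$, there are distinct fields $Z_1,\dots,Z_r$ in the spanning set of Lemma \ref{L:span} such that
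$$
G=\omega(Z_1,\dots,Z_r)\neq0 .
$$
Order them so that $Y_j$, if it occurs, is in position $j$. This is possible because $s\leq r$. Then $Z_j$ has weight at most $p^j(d-1)$ for every $j$, and
$$
\deg G\leq d+\sum_{j=1}^r\big(p^j(d-1)+1\big)=B(p,d,r).
$$

Let $F$ be an invariant hypersurface, and choose $\partial=\partial/\partial z_l$ with $\partial F\neq0$. Evaluating $\omega\wedge dF=F\Theta_F$ on $(Z_1,\dots,Z_r,\partial)$ gives
$$
G\,\partial F+\sum_{j=1}^r\pm Z_j(F)\,\omega(Z_1,\dots,\widehat{Z_j},\dots,Z_r,\partial)\equiv0\pmod F .
$$
Each $Z_j(F)$ is divisible by $F$, while $\partial F$ is not. Hence $F$ divides $G$.
\end{proof}

\section{Optimality and Counterexamples}

Put $\nu=r+1$ and $\partial_i=\partial/\partial z_i$. Given a nonzero polynomial vector field $X$ in the variables $z_1,\dots,z_\nu$, we regard
$$
\omega_X=i_X(dz_1\wedge\dots\wedge dz_\nu)
$$
as an $r$-form on $K^n$. The invariant hypersurfaces of $X$ are invariant for $\omega_X$. When $p>0$ we set, following \cite{Pereira},
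$$
\Delta_X=\det\big(X^{p^j}(z_i)\big)_{1\leq i\leq\nu,\ 0\leq j\leq r}.
$$

\begin{lemma}[cf. \cite{BN, Pereira}]\label{L:Delta}
Let $p>0$ and $\Delta_X\neq0$. Then $\omega_X$ has no rational first integral. Moreover, every simple irreducible factor $F$ of $\Delta_X$ with $dF\neq0$ is invariant.
\end{lemma}
\begin{proof}
If $\omega_X\wedge df=0$, then $X(f)=0$ and $\partial_lf=0$ for $l>\nu$. Hence $X^{p^j}(f)=0$ for all $j$. Since $\Delta_X\neq0$, we get $df=0$.

The fields $X^{p^j}$ commute with $X$. Taking the Lie derivative of the volume form along $X$ therefore gives $X(\Delta_X)=\operatorname{div}(X)\,\Delta_X$. This implies the second assertion.
\end{proof}

We shall use that the Moore determinant $\det(\lambda_i^{p^j})$ is nonzero when $\lambda_1,\dots,\lambda_\nu$ are linearly independent over $\F_p$.

\begin{prop}\label{P:examples}
Let $p\geq0$, let $K$ be generated over $\F$ by the indeterminates $t_l$ appearing below, and let $X=\sum_{i=1}^\nu P_i(z_i)\,\partial_i$. In each of the following cases $\omega_X$ has degree $d$ and has no rational first integral.
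\begin{itemize}
\item[(i)] $d=1$ and $P_i(x)=t_ix$. There are $\nu$ invariant hyperplanes $z_i$.
\item[(ii)] $d=2$ and $P_i(x)=t_ix(x-1)$. There are $2\nu$ invariant hyperplanes $z_i$, $z_i-1$.
\item[(iii)] $d\geq3$ and $P_i(x)=P(x)=(x-t_1)\cdots(x-t_d)$. There are $\nu d+\binom\nu2$ invariant hyperplanes $z_i-t_l$, $z_i-z_j$.
\end{itemize}
\end{prop}
\begin{proof}
The hyperplanes are clearly invariant. Suppose first that $p>0$. We show that $\Delta_X\neq0$. The summands of $X$ commute, so $p$-th powers can be computed termwise.

The derivations $x\,d/dx$ and $x(x-1)\,d/dx$ fix the generators $x$ and $(x-1)/x$ of $K(x)$, respectively. So each equals its own $p$-th power. In cases (i) and (ii), $\Delta_X$ is therefore the Moore determinant of the $t_i$ times a nonzero polynomial.

In case (iii), let $D=P\,d/dx$. Then $D^p=hD$ with $h\in K[x]$, and $D(h)=0$ because $D$ commutes with $D^p$. On $(x-t_l)/(x-t_l)^2$, the derivation $D$ acts as multiplication by $P'(t_l)$. Hence $h(t_l)=P'(t_l)^{p-1}$. Since $d\geq3$, the ratio $P'(t_1)/P'(t_2)$ is transcendental over $\F_p$, so $h$ is not constant. By induction $D^{p^j}=h^{\epsilon_j}D$, where $\epsilon_j=(p^j-1)/(p-1)$. Thus
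$$
\Delta_X=P(z_1)\cdots P(z_\nu)\,\det\big(h(z_i)^{\epsilon_j}\big).
$$
This is nonzero, because the $\epsilon_j$ are distinct and the $h(z_i)$ are algebraically independent over $K$.

If $p=0$, a first integral would be a quotient of two polynomials in $\mathbb Z[t,z]$. Its reduction modulo a large prime would be a first integral of the corresponding form in positive characteristic, which is impossible.
\end{proof}

\begin{thm}\label{T:sharp1}
Let $d\leq3$. In every characteristic and for all $1\leq r<n$, there is an $r$-form of degree $d$ in $n$ variables with $N(d,r)+r$ invariant hyperplanes and no rational first integral.
\end{thm}
\begin{proof}
For $d=1,2,3$, the number $N(d,r)+r$ equals $\nu$, $2\nu$ and $3\nu+\binom\nu2$ respectively. Apply Proposition \ref{P:examples}.
\end{proof}

Proposition \ref{P:examples}(iii) and Theorems \ref{T:main} and \ref{T:linear} give the following estimate.

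\begin{cor}\label{C:order}
Let $p>0$, $d\geq3$ and $1\leq r<n$. Consider all $r$-forms of degree $d$ in $n$ variables, over all fields of characteristic $p$, which have no rational first integral. The largest number $m$ of invariant hypersurfaces of such a form satisfies
$$
(r+1)d+\binom{r+1}2\ \leq\ m\ \leq\ \min\{N(d,r)+r,\ B(p,d,r)\}.
$$
\end{cor}

\begin{cor}\label{C:false}
For every $p>0$ and all $1\leq r<n$, Theorem A of \cite{SR2} fails for large $d$.
\end{cor}
\begin{proof}
The number $N_K(n,d-1,r+1)$ of \cite{SR2} is at most $\binom n{r+1}p^n$ for every $d$, while the lower bound in Corollary \ref{C:order} is unbounded.
\end{proof}

\begin{remark}
The case $r=1$ also contradicts the main theorem of \cite{SR1}. The faulty step is \cite[Lemma 3.6]{SR2}, quoted there from \cite[Lemma 5.3]{SR1}. It asserts that the forms in Lemma \ref{L:J} are independent over $K(z_1^p,\dots,z_n^p)$. This cannot hold for $m>np^n$, since $np^n$ is the dimension of the space of all rational $1$-forms over that field.

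Theorem B of \cite{SR2} fails as well. With $P$ as in Proposition \ref{P:examples}(iii), the form $\omega=dz_3+z_1P(z_3)\,dz_2$ has $\deg P$ invariant planes, and $\omega\wedge d\omega\neq0$. So it has neither a first integral nor an integrating factor. The characteristic $0$ statements of \cite{SR1, SR2} are not affected.
\end{remark}

We now show that Theorem \ref{T:linear} is sharp. For foliations of the projective plane, a related reducedness theorem is proved by W. Mendson in \cite{Mendson}.

\begin{thm}\label{T:sharp2}
Let $p>0$ and $d\geq r(p-1)$. Let
$$
X=\sum_{i=1}^\nu\sum_{|\alpha|\leq d}c_{i\alpha}z^\alpha\,\partial_i
$$
be the vector field in $z_1,\dots,z_\nu$ with indeterminate coefficients, and let $K=\F_p(c)$. Then $\omega_X$ has no rational first integral, and its invariant hypersurfaces have total degree exactly $B(p,d,r)$.
\end{thm}
\begin{proof}
Write $\Delta=\Delta_X\in\F_p[c,z]$. Its degree in $z$ is at most $B(p,d,r)$. We study it through two specializations of $c$.

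\emph{Step 1. The degree of $\Delta$ in $z$ is $B(p,d,r)$.} Take $\lambda_1,\dots,\lambda_\nu\in\overline{\F}_p$ linearly independent over $\F_p$. For $0\leq q\leq d-1$, put $X_q=z_1^q\sum\lambda_iz_i\partial_i$ and $\kappa=q\lambda_1$. Then
$$
X_q^l(z_i)=\lambda_i(\lambda_i+\kappa)\cdots(\lambda_i+(l-1)\kappa)\,z_1^{ql}z_i .
$$
For $l=p^j$ with $j\geq1$, the scalar factor is
$$
(\lambda_i^p-\kappa^{p-1}\lambda_i)^{p^{j-1}}=\lambda_i^{p^j}-\kappa^{p^j-p^{j-1}}\lambda_i^{p^{j-1}}.
$$
Column operations give
\begin{equation}\label{E:moore}
\Delta_{X_q}=\det(\lambda_i^{p^j})\;z_1^{q(1+p+\dots+p^r)}\,z_1\cdots z_\nu\neq0 .
\end{equation}
The case $q=d-1$ proves the claim.

\emph{Step 2. A field with constant determinant.} Let
$$
Y=\sum_{i=1}^\nu(z_1\cdots z_{i-1})^{p-1}\partial_i .
$$
It has degree $r(p-1)\leq d$. If $z_i$ is given degree $p^{i-1}$, then $Y$ lowers degrees by exactly $1$. So $T_j=Y^{p^{j-1}}$ kills $z_1,\dots,z_{j-1}$, and $\gamma_j=T_j(z_j)$ is a constant. Since $p^{j-1}-1=(p-1)(1+p+\dots+p^{j-2})$, we have
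$$
\gamma_j=T_1^{p-1}\cdots T_{j-1}^{p-1}\big((z_1\cdots z_{j-1})^{p-1}\big)=\prod_{i<j}\big((p-1)!\,\gamma_i^{p-1}\big).
$$
By induction every $\gamma_j$ is nonzero. Hence $\Delta_Y=\gamma_1\cdots\gamma_\nu$ is a nonzero constant.

\emph{Step 3. No irreducible factor $R$ of $\Delta$ in $\F_p[c,z]$ becomes constant at $X_0$.} Let $e_1,\dots,e_\nu$ be the standard basis of $\mathbb Z^\nu$. Grade $\F_p[c,z]$ by $\mathbb Z^\nu\times\mathbb Z$, with
$$
\deg z_i=(e_i,0),\qquad \deg c_{i\alpha}=(e_i-\alpha,1).
$$
Then $X^l(z_i)$ is homogeneous of degree $(e_i,l)$. So $\Delta$ is homogeneous, and therefore so is $R$.

Suppose that $R$ specializes at $X_0$ to a constant, which is nonzero by \eqref{E:moore}. Then $R$ contains a monomial in the variables $c_{ie_i}$ alone, so $\deg R=(0,\mu)$ for some $\mu$. Here $\mu>0$, because the elements of degree $(0,0)$ are the constants.

Consider the linear form on $\mathbb Z^\nu$ with $e_i\mapsto p^{i-1}$. It takes the value $1$ on $e_i-\alpha$ whenever $c_{i\alpha}$ is a nonzero coefficient of $Y$. So a product of $\mu$ such variables cannot have degree $(0,\mu)$. Consequently $R$ vanishes when $c$ is specialized to the coefficients of $Y$ and $z=0$. This contradicts Step 2.

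\emph{Step 4. Conclusion.} By \eqref{E:moore}, $\Delta_{X_0}$ is a nonzero multiple of $z_1\cdots z_\nu$. By Step 3, each irreducible factor $R$ of $\Delta$ specializes to a nonconstant divisor of this product. Therefore $R$ is a simple factor of $\Delta$, and some $\partial_iR$ is nonzero. By Gauss's lemma these factors remain irreducible and distinct in $K[z]$.

Lemma \ref{L:Delta} shows that they are invariant and that $\omega_X$ has no first integral. Their degrees add up to $B(p,d,r)$ by Step 1, and there are no other invariant hypersurfaces by Theorem \ref{T:linear}.
\end{proof}

\section{Integrating Factors}

We return to arbitrary characteristic, and consider forms with one hypersurface fewer than in Theorem \ref{T:main}.

\begin{thm}\label{T:factor}
Let $F_1,\dots,F_m$ be distinct invariant hypersurfaces of $\omega$, with $m=N(d,r)+r$. Then some monomial in $F_1,\dots,F_m$ is a rational first integral or an integrating factor of $\omega$.
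\end{thm}
\begin{proof}
Keep the notation of the proof of Theorem \ref{T:main}, and suppose that no monomial is a first integral. The last paragraph of that proof shows that $U\cap\F^m=0$. By \eqref{E:dimU} and Corollary \ref{C:Ax}(i),
$$
\dim_kU=\rho(U)=r=\dim_LE .
$$
So $E$ has a basis of closed forms $\alpha_1,\dots,\alpha_r\in\theta(U)$. Then $\tw=h\,\alpha_1\wedge\dots\wedge\alpha_r$ for some $h\in L^*$, and
\begin{equation}\label{E:dh}
\frac{dh}h\wedge\tw=d\tw\in\mathcal P .
\end{equation}

Add $f_{m+1}=h$ to the list $f_1,\dots,f_m$, and let $\theta^+:k^{m+1}\to\Omega^1_{L/k}$ be the corresponding map. By \eqref{E:dh}, the map $\lambda\mapsto\tw\wedge\theta^+(\lambda)$ still takes values in $\mathcal P$. Its kernel $(\theta^+)^{-1}(E)$ therefore has dimension at least $r+1$. By Corollary \ref{C:Ax}(i), this kernel contains a nonzero vector of $\F^{m+1}$. The last coordinate of that vector is nonzero, because $U\cap\F^m=0$. Thus there is $\delta\in\F^m$ with
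$$
\beta=\frac{dh}h+\theta(\delta)\in E .
$$

We claim that $\delta$ is represented by a vector of integers. This is clear if $p>0$. If $p=0$, let $q$ be a common denominator of the $\delta_i$, and put $g=h^q\prod f_i^{q\delta_i}$. Then $dg=qg\beta\in E$. Corollary \ref{C:Ax}(ii) gives $dg=0$, so $g\in k^*$. By Lemma \ref{L:section}, each $f_i$ is nonconstant and $f_1\cdots f_m$ is squarefree. Taking the order of $g$ along a prime factor $\pi$ of $f_i$, we find $\delta_i=-\operatorname{ord}_\pi(h)\in\mathbb Z$.

Put $f=F_1^{\delta_1}\cdots F_m^{\delta_m}$. By \eqref{E:dh},
$$
\varphi^*\Big(\frac1f\,d(f\omega)\Big)=\theta(\delta)\wedge\tw+d\tw=\beta\wedge\tw=0 .
$$
Lemma \ref{L:section} now gives $d(f\omega)=0$.
\end{proof}

\end{document}
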